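\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\be}{\mathbf{e}}

\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
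\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[]{On existence of partition functions for unitary modular tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every unitary modular tensor category is conjectured to be the representation category of a chiral conformal field theory.
Such a theory would have a character vector with non-negative integer coefficients.
It would also have a partition function on Riemann surfaces of every genus, covariant under the mapping class group and factorizing at every degeneration.
We prove that both exist for every unitary modular tensor category and every sufficiently large admissible central charge.
More precisely, when $c>26$, any character vector with no states of weight in $(0,1]$ extends to all genera.
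We also show that the extremal partition functions proposed by Witten for three-dimensional gravity exist in every genus.
We do not construct the conformal field theories themselves.
\end{abstract}
\maketitle

\section{Introduction}

The anyons of a gapped phase of matter in two spatial dimensions are expected to form a unitary modular tensor category (UMC) $\mcC$.
The edge of a sample is expected to carry a chiral conformal field theory (CFT) whose representation category is again $\mcC$.
Tener and Wang \cite{TW}, and also Gannon, conjectured that every UMC has such an edge.
In the language of vertex operator algebras (VOAs), the conjecture says that some admissible genus $(\mcC,c)$ is realizable.
Realizations are known for particular families, such as twisted doubles of finite groups \cite{EG22} and categories of type $\mathfrak{sl}_N$ \cite{CGY}, and very recently for the double of the Haagerup subfactor \cite{Hu,DJX}.
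Without unitarity the conjecture is false \cite{Rib}.

The usual test of whether a genus can be realized is to look for its character vector, a vector-valued modular function with non-negative integer coefficients and a unique vacuum.
Such vectors have been found one category at a time \cite{EG11,GM,TW}.
Their existence in general is not a formal matter, since integrality together with a vacuum coefficient of $1$ is an arithmetic constraint on the modular data.

A CFT must also pass a much longer test, which Friedan and Shenker \cite{FS} proposed as the basis of the whole subject.
It has a partition function on Riemann surfaces of every genus, and when a surface degenerates, the leading terms are dictated by the partition functions of lower genus.
At a fixed central charge this is an infinite sequence of conditions on the character.

The second test has been studied most closely for the extremal holomorphic characters of H\"ohn \cite{Ho}, which Witten \cite{Wi} proposed as a description of pure gravity in three dimensions when $c=24k$.
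Gaiotto and Yin \cite{GY} constructed genus two partition functions for $k=2,3$, and Gaberdiel, Keller and Volpato \cite{GKV} proved that they exist for every $k$.
Yin \cite{Yi} proposed a sum over handlebodies for higher genus.
We know of no proof of existence in all genera.

In this paper we show that every UMC passes both tests.
We say that a character or a partition function has \emph{gap $\Delta$} if, in every channel, the only states of weight at most $\Delta$ are Virasoro descendants of the vacuum (Definitions \ref{defCharacter} and \ref{defPartition}).
The following statement combines Theorem \ref{thmMain} and Corollary \ref{corExtremal}.

\begin{thm}
Let $\mcC$ be a unitary modular tensor category and let $\Delta\ge1$ be rational.
\begin{enumerate}
\item If $(\mcC,c)$ is admissible, $c>26$ and $c\ge 22\Delta+4$, then every vector-valued modular function for $(\mcC,c)$ with gap $\Delta$ extends to a partition function with gap $\Delta$ on surfaces of all genera.
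\item For every sufficiently large admissible $c$ there is such a modular function which is a non-negative integer combination of unitary Virasoro characters.
\end{enumerate}
In particular, the extremal holomorphic character of any central charge $c\in8\Z$ with $c\ge32$ extends to all genera, with the extremal gap in every channel.
\end{thm}

The first part comes from the birational geometry of the moduli space of curves.
We solve the factorization conditions locally along the boundary, and patch the solutions by a vanishing theorem of Kawamata--Viehweg type.
The number $26$ comes from Mumford's formula for the canonical class, and $22$ from the ample cone found by Cornalba and Harris.
Neither depends on the genus of the surface, which is why a single central charge serves for all genera.
Divisors on moduli space were used in \cite{Wi} and by Carpi and Codogni \cite{CC} for the complementary question of uniqueness.
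The second part rests on an integrality theorem for modular data (Proposition \ref{propFrobenius}), which we deduce from the generalized Frobenius--Schur indicators of Ng and Schauenburg \cite{NS}.

The existence conjecture itself remains open.
We prove positivity and integrality only on the torus, and we do not produce a VOA with the given partition function.
What the theorem shows is that a counterexample, or a proof that extremal CFTs do not exist, cannot come from these tests.

\section{Characters, partition functions, and vector-valued modular forms}

\subsection{Genera and their characters}

Let $\mcC$ be a UMC with simple objects $0,\dots,d-1$, where $0$ is the unit.
We write $\bar a$ for the dual of $a$, $\theta_a$ for its twist, and $S$ for the unitary $S$-matrix, so that $S_{a0}>0$.
As in \cite{TW}, the genus $(\mcC,c)$ is \emph{admissible} if $e^{i\pi c/4}$ is the multiplicative central charge of $\mcC$.
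We always take $c>1$.
With $\sfs=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\sft=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, there is a representation of $\SL(2,\Z)$ given by
$$
\rho(\sfs)=S,\qquad \rho(\sft)=T=e^{-2\pi i c/24}\operatorname{diag}(\theta_a).
$$
It depends only on $c$ modulo $24$, and $\rho(-1)$ exchanges the basis vectors $\be_a$ and $\be_{\bar a}$.
Let $\mcM(\rho)$ be the space of holomorphic $\bbX:\bbH\to\C^d$ which satisfy $\bbX(\gamma\tau)=\rho(\gamma)\bbX(\tau)$ and are meromorphic at the cusp.
It is a module over $\C[j]$, where $j=q^{-1}+744+\cdots$ and $q=e^{2\pi i\tau}$.

Let $U=\bigoplus U_n$ be the vacuum module of the Virasoro algebra with central charge $c$, and put $\ch U=\prod_{n\ge2}(1-q^n)^{-1}$.

\begin{definition}\label{defCharacter}
A function $\bbX\in\mcM(\rho)$ has \emph{gap $\Delta$} if $q^{c/24}\bbX-(\ch U)\be_0$ contains only powers $q^h$ with $h>\Delta$.
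It is a \emph{candidate character} if, in addition,
$$
\big(q^{c/24}\bbX-(\ch U)\be_0\big)\prod_{n\ge1}(1-q^n)
$$
has non-negative integer coefficients.
\end{definition}

These coefficients count Virasoro primaries.
In particular, a candidate character has non-negative integer coefficients itself.

Let $N$ be six times the order of $T$.
By \cite{NS} and \cite[Thm.~II]{DLN}, the representation $\rho$ factors through $G=\SL(2,\Z/N)$ and has entries in $\Q(\zeta_N)$, and the diagonal elements of $G$ act by signed permutation matrices.
Moreover, if $\sigma_k(\zeta_N)=\zeta_N^k$, then
$$
\sigma_k\rho(\gamma)=\rho(\gamma_k),\qquad\text{where}\quad
\gamma_k=\begin{pmatrix}\gamma_{11}&k\gamma_{12}\\k^{-1}\gamma_{21}&\gamma_{22}\end{pmatrix}.
$$

Modular functions for $\Gamma(N)$ which are holomorphic on $\bbH$ are spanned by those with rational coefficients.
If $f$ is one of the latter, then $f|\gamma$ has coefficients in $\Q(\zeta_N)$ with bounded denominators, and $\sigma_k(f|\gamma)=f|\gamma_k$ \cite[Ch.~3, 6]{Sh}.
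It follows that for $v\in\Q^d$ the average
\begin{equation}\label{eqAverage}
\Av(v,f)=\frac1{2N}\sum_{\gamma\in G}\rho(\gamma)^{-1}v\;\,f|\gamma\ \in\ \mcM(\rho)
\end{equation}
has rational coefficients with bounded denominators.
These averages span $\mcM(\rho)$, because any $\bbX$ is a multiple of $\sum_a\Av(\be_a,\bbX_a)$.

We also use a standard consequence of Rademacher's circle method \cite{Ra}.
\begin{itemize}
\item[(R)] Suppose that $\bbX\in\mcM(\rho)$ has real coefficients, and that its term of lowest order is a positive multiple of $q^{-\nu}\be_0$ with $\nu>1/24$.
Then the coefficients of every component of $\bbX$, and of $\eta\bbX$, tend to $+\infty$.
\end{itemize}
Indeed, the main term comes from the cusp $0$ and is a positive multiple of $S_{a0}$.

\subsection{Partition functions}

From now on the letter $g$ denotes the genus of a surface.
A \emph{framed curve} is a compact Riemann surface $X$, possibly disconnected, with finitely many marked points, each carrying a local coordinate.
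If $e$ is a pair of marked points with coordinates $z$ and $w$, then sewing by $zw=q$ produces a curve $X_q$, which has a node when $q=0$.
We write $\Phi_e$ for the map $(X,q)\mapsto X_q$.

Let $\mcL$ be the line bundle of coinvariants of $E_8$ at level one.
It does not depend on the marked points and is multiplicative under disjoint union.
On the stack $\Mbar_g$ of stable curves it is the fourth power of the Hodge line bundle $\lambda$ \cite{Fa}.
We use the following facts \cite{TUY,Gui}.
\begin{itemize}
\item[(L1)] At each marked point, the Virasoro algebra with central charge $8$ acts on local sections of $\mcL$, over the moduli of framed curves, by first order differential operators.
The actions at different points commute.
The $L_m$ with $m\ge0$ generate the changes of local coordinate.
A section which does not depend on the marked point is killed by all $L_m$ with $m\ge-1$.
\item[(L2)] Sewing gives isomorphisms $\Phi_e^*\mcL\cong\mcL$ which are holomorphic at $q=0$ and commute for disjoint pairs.
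The pullback $\Phi_e^*$ commutes with the Virasoro actions at the other marked points, and each pullback $D=\Phi_e^*F$ satisfies
\begin{equation}\label{eqWard}
L_m^{z}D=q^mL_{-m}^{w}D\quad(m\in\Z),\qquad L_0^zD=q\partial_qD .
\end{equation}
\end{itemize}
Since the operators have first order, both facts pass to the locally defined line bundle $\mcL^{c/8}$, with central charge $c$.

We next recall the modular functor of $\mcC$ in its complex analytic form \cite[Ch.~5, 6]{BK}.
For admissible $c$, twisting by $\mcL^{c/8}$ cancels the framing anomaly, and one obtains the following.
\begin{itemize}
\item[(E1)] There is a holomorphic vector bundle $\mcE$ on the moduli stack of smooth unmarked curves, multiplicative under disjoint union and trivial on the sphere.
Locally it is the tensor product of $\mcL^{c/8}$ with a finite-dimensional Hilbert space, and the transition matrices are constant.
They are unitary because $\mcC$ is unitary \cite[Ch.~IV]{Tu}.
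\item[(E2)] For each sewing, the monodromy around $q=0$ has eigenvalues among the $\theta_a$.
The summand in which the unit object runs through the neck is the image of an embedding $\iota_e:\mcE_X\to\mcE_{X_q}$, which is constant in the frames of (E1).
These embeddings commute for disjoint pairs and do not depend on the order of the two points.
If one of the points lies on a sphere not containing the other, then $\iota_e$ is the obvious identification.
\item[(E3)] A section of $\mcE$ in genus one is the same as a holomorphic function $\bbX$ on $\bbH$ which transforms by $\rho$.
When the torus is sewn from the sphere with coordinates $z$ and $1/z$, the section pulls back to $q^{c/24}\bbX$, and $\iota_e(1)=\be_0$.
\end{itemize}
The Virasoro algebra acts componentwise on sections of $\mcE$.
Near $q=0$ the components of a section are series in rational powers of $q$.
We say that it has \emph{order $>\Delta$} if only powers $q^h$ with $h>\Delta$ occur, and we write $F\equiv F'$ if $F-F'$ has order $>\Delta$.

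Let $Z$ be a section of $\mcE$ on unmarked curves.
By (L1), it behaves as a vacuum vector at every marked point.
So on curves with $n$ marked points there is a unique map $v\mapsto Z[v]$, from $U^{\otimes n}$ to sections of $\mcE$, which intertwines the Virasoro actions and sends the vacuum to $Z$.
The $Z[v]$ are the correlation functions of the stress tensor.
Let $\Omega_n\in U_n\otimes U_n$ be dual to the invariant form, and define the formal series
$$
\Sigma_eZ=\sum_{n\ge0}q^n\,\iota_eZ[\Omega_n].
$$
This is the contribution of the vacuum module to the channel $e$.
It satisfies \eqref{eqWard}, because $(L_m\otimes1)\Omega_{n+m}=(1\otimes L_{-m})\Omega_n$.

\begin{definition}\label{defPartition}
A \emph{partition function} for $(\mcC,c)$ with \emph{gap $\Delta$} is a sequence of holomorphic sections $Z_g$ of $\mcE$ on the curves of genus $g\ge0$, with $Z_0=1$, which has the following property.
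If $Z$ is extended multiplicatively to disconnected curves, then for every sewing
\begin{equation}\label{eqFactorization}
\Phi_e^*Z\equiv\Sigma_eZ .
\end{equation}
\end{definition}

In a CFT, $\Phi_e^*Z$ is a sum over all states of all modules.
Condition \eqref{eqFactorization} says that the terms of weight at most $\Delta$ are exactly those contributed by $U$.
It includes the usual factorization on the vacuum as its constant term.
For the partition functions of holomorphic VOAs, see \cite{CC}.

\begin{lemma}\label{lemCoordinates}
Fix a sewing $e$.
Let $Z$ be a section of $\mcE$ on the curves $X$, and let $F$ be a section on the curves $X_q$ with no negative powers of $q$.
\begin{enumerate}
\item Suppose that $\Phi_e^*F\equiv\Sigma_eZ$ for one holomorphically varying choice of the coordinates $z,w$, as the pointed curve ranges over an open set of moduli.
Then this holds for every choice of coordinates over that set.
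\item If one of the two points lies on a sphere not containing the other, then $\Phi_e^*Z=\Sigma_eZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference $D=\Phi_e^*F-\Sigma_eZ=\sum q^hD_h$ satisfies \eqref{eqWard}.
Let $D_h$ be its first coefficient which is not identically zero.
At both points, \eqref{eqWard} gives $L_mD_h=0$ for $m>0$ and $L_0D_h=hD_h$.
So a change of coordinate only multiplies $D_h$ by a power of its derivative at the point.
Under the hypothesis of (1), if $h\le\Delta$ then $D_h$ vanishes for one choice of coordinates, hence for all, which is a contradiction.

In (2), take $F=Z$.
As $q\to0$ the curve $X_q$ tends to $X$ with the sphere removed, so $D$ is a power series in $q$ without constant term, and $h>0$.
Use a M\"obius coordinate $w$ on the sphere.
Rescaling $w$ does not change the isomorphism class of the framed curve, but it multiplies $D_h$ by a nontrivial power of the scale.
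Hence $D_h=0$, and so $D=0$.
\end{proof}

On the sphere with coordinates $z$ and $1/z$, the pairing $Z_0[v\otimes v']$ is the invariant form, so $\Sigma_eZ_0=(\ch U)\be_0$.
By (E3) and Lemma \ref{lemCoordinates}, condition \eqref{eqFactorization} in genus one says exactly that $Z_1$ is a function $\bbX\in\mcM(\rho)$ with gap $\Delta$.

\subsection{Extending sections from the boundary}

Let $g\ge2$, and let $\delta=\sum\delta_i$ be the boundary of $\Mbar_g$.
Near a stable curve with set of nodes $E$, sewing gives a chart $\mathcal S\times\mathbb D^E$ on $\Mbar_g$ \cite[Ch.~XI]{ACG}.
Here $\mathcal S$ is an open set of moduli of the pointed normalization, with a holomorphic choice of local coordinates, and $\mathbb D$ is a small disc.
The boundary is the locus $\prod q_e=0$.
In an orthonormal frame which diagonalizes the monodromies, each component of a section of $\mcE$ is a monomial $\prod q_e^{h_e}$ times a Laurent series in the $q_e$.
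The order along each branch $q_e=0$ can therefore be tested with the other $q$'s non-zero.

\begin{proposition}\label{propCousin}
Suppose that $c>26$ and that $\Delta$ is rational with $1\le\Delta\le(c-4)/22$.
Let $\Mbar_g$ be covered by open sets $W_i$, and let $F_i$ be a holomorphic section of $\mcE$ over $W_i\cap M_g$.
If every $F_i-F_k$ has order $>\Delta$ along the boundary, then there is a holomorphic section $F$ of $\mcE$ over $M_g$ such that every $F-F_i$ has order $>\Delta$ along the boundary.
\end{proposition}

\begin{proof}
The canonical class of the stack $\Mbar_g$ is $K=13\lambda-2\delta$ \cite{HM}.
Consider the rational class
$$
A=\tfrac c2\lambda-K-(\Delta+1)\delta=\big(\tfrac c2-13\big)\lambda-(\Delta-1)\delta .
$$
Our hypotheses say that $A$ is a non-zero combination of $\lambda$ and $11\lambda-\delta$ with non-negative coefficients.
By \cite{CH}, $a\lambda-b\delta$ is ample when $a>11b>0$, so both classes are nef.

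Both are also big.
First, $12\lambda=(12\lambda-\delta)+\delta$ is the sum of an ample and an effective class.
Second, $2(11\lambda-\delta)=(12\lambda-\delta)+(10\lambda-\delta)$, and a multiple of $10\lambda-\delta$ is effective.
For $g=2$ this is because $10\lambda-\delta=\delta_1$.
For $g\ge3$ it follows from the class of the theta-null divisor \cite{Te}, which is a positive multiple of
$$
(2^g+1)\lambda-2^{g-3}\delta_0-\sum_{i\ge1}(2^{g-i}-1)(2^i-1)\delta_i .
$$
Thus $A$ is nef and big on the projective coarse moduli space.
By Kodaira's lemma there is an effective $\Q$-Cartier divisor $B$ such that $A-\epsilon B$ is ample for all small rational $\epsilon>0$.

Embed the coarse space in projective space by a multiple of $A-\epsilon B$.
Combine the Fubini--Study metric with the canonical singular metrics of $\epsilon B$ and $(\Delta+1)\delta$, and with the unitary structure of (E1).
This gives a Hermitian metric on $\mcE\otimes K^{-1}$ over $M_g\setminus B$ with curvature $\omega\otimes\mathrm{id}$, where $\omega$ is a positive multiple of the Fubini--Study form.
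View a section $H$ of $\mcE$ as a top degree form with values in $\mcE\otimes K^{-1}$.
In a chart, its squared $L^2$ norm is comparable to
\begin{equation}\label{eqNorm}
\int|H|^2\,|\beta|^{-2\epsilon}\prod_{e\in E}|q_e|^{-2\Delta-2},
\end{equation}
where $\beta$ is a local equation of $B$ and the measure is Lebesgue measure.

If $H$ is holomorphic and \eqref{eqNorm} is finite, then $H$ has order $>\Delta$.
Conversely, suppose that $H$ has order $>\Delta$.
Its exponents lie in a fixed discrete set, so $|H|^2\prod|q_e|^{-2\Delta-2}$ is locally in $L^r$ for a fixed $r>1$.
By H\"older's inequality and compactness, we may fix $\epsilon$ so small that \eqref{eqNorm} is locally finite for all such $H$.

Choose a finite partition of unity $\varphi_i$ subordinate to the cover, by restricting smooth functions on projective space.
Then $|\bar\partial\varphi_i|_\omega$ is bounded.
Put $\widetilde F=\sum\varphi_iF_i$.
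On $W_k$ we have $\bar\partial\widetilde F=\sum_i\bar\partial\varphi_i\wedge(F_i-F_k)$, so $\bar\partial\widetilde F$ has finite $L^2$ norm with respect to $\omega$.

Now pass to the moduli space of curves with level $3$ structure, a smooth variety which is a finite Galois cover of the stack $M_g$.
Let $Y$ be an affine Zariski open subset, invariant under the deck group, which avoids $B$ and on which $\omega$ is K\"ahler.
Then $Y$ is Stein and $\mcE\otimes K^{-1}$ has curvature $\omega\otimes\mathrm{id}$ on it.
The H\"ormander--Demailly theorem \cite[Thm.~VIII.6.1]{De} gives an $L^2$ section $\xi$ on $Y$ with $\bar\partial\xi=\bar\partial\widetilde F$.
By averaging we may take $\xi$ invariant under the deck group.

Put $F=\widetilde F-\xi$.
Each $F-F_k$ is holomorphic on $Y\cap W_k$, and \eqref{eqNorm} is locally finite for it.
So $F$ extends holomorphically over the complement of $Y$ and descends to $M_g$, and $F-F_k$ has order $>\Delta$.
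\end{proof}

\subsection{Constructing characters}

The arithmetic input for the genus one problem is the following.

\begin{proposition}\label{propFrobenius}
Let $p$ be a prime and write $N=p^rN'$, where $r\ge0$ and $p\nmid N'$.
If $\gamma\in G$ is upper triangular modulo $p^r$, then the entries of $\rho(\gamma)$ are integral at every prime above $p$.
\end{proposition}

\begin{proof}
Write $G=\SL(2,\Z/p^r)\times\SL(2,\Z/N')$, and accordingly $\sft=\sft_p\sft'$ and $T=T_pT'$.
The matrices $\gamma$ in question form a group, generated by $\sft$, the diagonal matrices, and $\sfs\sft'\sfs^{-1}$.
The first two kinds of generator act integrally.
It remains to treat $Q=ST'S^{-1}$.
This matrix has finite order, and it commutes with $T_p$ because it comes from the second factor of $G$.

Let $\mathfrak o$ be the localization of $\Z[\zeta_N]$ at a prime $\mathfrak p$ above $p$, with uniformizer $\varpi$.
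Let $\sfN_x$ be the fusion matrix of the simple object $x$, so that $(\sfN_x)_{ab}=\dim\Hom(a,x\otimes b)$.
By the Verlinde formula, the $\sfN_x$ span the matrices $y$ for which $S^{-1}yS$ is diagonal, and such a matrix equals $\sum_xy_{x0}\sfN_x$.
In particular, $Q$ lies in their span.
For $y$ in this span put
$$
W_n(y)=ST^nyT^{-n}S^{-1}.
$$
The relation $(ST)^3=S^2$ gives $W_1(y)=T^{-1}yT$.

We use the formula for generalized Frobenius--Schur indicators \cite[\S\S2, 5]{NS}, applied to the center $\mcC\boxtimes\mcC^{\mathrm{rev}}$ of $\mcC$.
It says that $W_n(\sfN_x)_{ab}$ is the trace of a rotation operator on $\Hom(a\otimes\bar b,x^{\otimes n})$, whose $n$th power is the scalar $\theta_b/\theta_a$.

Take $n>1$ to be a power of $p$ with $n\equiv1\pmod{N'}$.
Raising to the $n$th power is injective on any field of characteristic $p$, and it is the identity on $\mathfrak o/\mathfrak p$.
So every eigenvalue of the rotation operator is congruent to $\theta_b/\theta_a$ modulo a prime above $\mathfrak p$.
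The number of eigenvalues is $(\sfN_x^n)_{ab}$, and therefore $W_n(\sfN_x)$ is congruent to $T^{-1}\sfN_x^nT$ modulo $\mathfrak p$.
The fusion matrices commute, so for every $y$ in their $\mathfrak o$-span,
$$
W_n(y)\equiv T^{-1}y^nT\pmod{\mathfrak p}.
$$
If $y$ also commutes with $T_p$, then $T^nyT^{-n}=TyT^{-1}$, since $T^n=T_p^nT'$.
In that case $W_n(y)=W_1(y)$, and hence $y^n\equiv y\pmod{\mathfrak p}$.

Suppose that $Q$ is not integral at $\mathfrak p$.
Choose $k>0$ so that $y=\varpi^kQ$ is integral and non-zero modulo $\mathfrak p$.
Then $y$ is congruent to $y^{n^l}$ for every $l$.
But $y^{n^l}=\varpi^{kn^l}Q^{n^l}$ vanishes modulo $\mathfrak p$ for large $l$, because $Q$ has finite order.
This is a contradiction.
\end{proof}

\begin{remark}
For the double of a finite group $\Gamma$, with $24\mid c$, the entry $Q_{00}$ is the proportion of elements of $\Gamma$ whose order is a power of $p$.
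Its integrality at $p$ is a theorem of Frobenius.
When $r=0$, the proposition is a form of the Cauchy theorem of \cite{BNRW}, whose proof also uses congruences for indicators.
\end{remark}

Let $v_a$ be the sum of the basis vectors $\be_b$ with $b\in\{a,\bar a\}$.

\begin{lemma}\label{lemLeading}
For every simple object $a$ and every $M>0$ there are a rational number $\nu$ and a function $\Psi\in\mcM(\rho)$, with integer coefficients, such that
$$
\Psi=q^{-\nu}(1+\alpha_1q+\alpha_2q^2+\cdots)\,v_a+O(q^{M-\nu}),\qquad\alpha_i\in\Z .
$$
\end{lemma}

\begin{proof}
We use two modular units of level $N$.
Let $B_2(x)=x^2-x+\frac16$, and let $f_1$ be the $(-12N)$th power of the Siegel function with index $(1/N,0)$ \cite[Ch.~2]{KL}.
Then $f_1|\gamma$ is the same power of the Siegel function with index $(\gamma_{11}/N,\gamma_{12}/N)$.
The product formula for Siegel functions gives the following.
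\begin{itemize}
\item The series $f_1$ has integer coefficients and leading coefficient $1$.
\item The series $f_1|\gamma$ has a pole of order $6NB_2(\{\gamma_{11}/N\})$ in $q$, where braces denote the fractional part.
\item The coefficients of $f_1|\gamma$ are algebraic integers.
When $\gamma_{11}=0$ this uses that $1-\zeta_N$ is a unit, which holds because $6\mid N$.
\end{itemize}
Let $f_2=(\eta(\tau)/\eta(N\tau))^{24}$, and put $\ell=\gcd(\gamma_{21},N)$.
The transformation law of $\eta^{24}$ shows that $f_2|\gamma$ is $(N/\ell)^{12}$ times a series with algebraic integer coefficients, and has a pole of order $\ell^2/N-1$.

Put $f=f_1^mf_2^{m'}$ and $\Psi=\Av(v_a,f)$.
The pole order $\nu$ of $f$ is congruent to $6m/N$ modulo $1$.
By our choice of $N$, there are arbitrarily large $m$ with $e^{-2\pi i\nu}=T_{aa}$, and we use such an $m$.

Group the terms of \eqref{eqAverage} into cosets $\gamma\{\pm\sft^k\}$, each of which has $2N$ elements.
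The contribution of a coset is obtained from $\rho(\gamma)^{-1}v_a\,f|\gamma$ by discarding, in each component $b$, the powers $q^h$ with $e^{2\pi ih}\ne T_{bb}$.
The trivial coset contributes the displayed main term.
For the other cosets with $\ell=N$, the entry $\gamma_{11}$ is a unit different from $\pm1$, so $B_2(\{\gamma_{11}/N\})<B_2(1/N)$.
These cosets contribute $O(q^{M-\nu})$ once $m$ is large.
The cosets with $\ell<N$ do so once $m'$ is large compared with $m$.

It remains to see that each $\rho(\gamma)^{-1}v_a\,f|\gamma$ is integral at each prime $p$.
If $\gamma$ is upper triangular modulo $p^r$, this is Proposition \ref{propFrobenius}.
Otherwise $p$ divides $N/\ell$, so $p^{m'}$ divides $f|\gamma$, and for large $m'$ this clears the denominators of $\rho(\gamma)^{-1}$.
The coefficients of $\Psi$ are therefore algebraic integers.
They are also rational, so they lie in $\Z$.
\end{proof}

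\begin{lemma}\label{lemPositive}
There is a function $\bbY\in\mcM(\rho)$ with non-negative integer coefficients and no zero component.
\end{lemma}

\begin{proof}
In this proof a \emph{form} is an element of $\mcM(\rho)$ whose coefficients are rational with bounded denominators.
Forms are real on the imaginary axis.
Call a form $\bbY$ \emph{good} at $t\ge1$ if $\bbY(it)$ and $\bbY(i/t)=S\bbY(it)$ have positive entries.
We first find a form which is good at every $t\ge1$.

Fix $t$.
Since the modular curve is affine, evaluation at $it$ maps $\mcM(\rho)$ onto the vectors fixed by the stabilizer of $it$.
One such vector is $\be_0+S\be_0$, which is positive and fixed by $S$.
Forms span $\mcM(\rho)$, so some real combination of forms takes this value at $it$.
A rational approximation to it is good on a neighborhood of $t$.

To treat large $t$, apply Lemma \ref{lemLeading} with $M=3$ to one object $a$ from each set $\{a,\bar a\}$.
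Multiply the resulting forms by powers of $j$ so that their pole orders satisfy $\nu_0-2\le\nu_a<\nu_0-1$ for $a\neq0$.
Their sum $\bbY_\infty$ has leading coefficient $1$ in every component, and its vacuum component has the largest pole.
Since $S_{a0}>0$, it is good for all large $t$.

Suppose that $\bbY_1$ is good on $[1,t_1]$ and $\bbY_2$ is good on $[t_0,t_2]$, where $t_0<t_1<t_2$.
The function $j(it)$ is positive and increasing for $t\ge1$.
Choose a rational number $j_*$ strictly between $j(it_0)$ and $j(it_1)$.
For large $k$, the form $\bbY_1+(j/j_*)^k\bbY_2$ is good on $[1,t_2]$: the first term dominates on $[1,t_0]$, both terms are good on $[t_0,t_1]$, and the second dominates on $[t_1,t_2]$.
The same argument works for $\bbY_2=\bbY_\infty$ and $t_2=\infty$, because all entries involved are bounded by powers of $j$, and those of $\bbY_\infty$ and $S\bbY_\infty$ are also bounded below by powers of $j$.
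After finitely many steps we obtain a form which is good for all $t\ge1$, and whose leading terms are those of a positive multiple of $j^k\bbY_\infty$.

Each component of this form is a power of $q$ times a power series $y(q)$ which is positive on $[0,1)$.
By (R), the coefficients of $y$ tend to $+\infty$.
Hence there is a $q_1<1$ such that all sufficiently long truncations of $y$ are positive on $[q_1,\infty)$.
They are also positive on $[0,q_1]$, by uniform convergence.
By P\'olya's theorem \cite[\S2.24]{HLP}, such a truncation has non-negative coefficients after multiplication by a high power of $1+q$.
The discarded tail has positive coefficients, so the same holds for $y$.

Finally, $qj=E_4^3\prod(1-q^n)^{-24}$ is the product of $1+q$ and a series with positive coefficients, since $(1-q)^{-1}=(1+q)(1-q^2)^{-1}$.
Multiplying our form by a high power of $j$ and clearing denominators gives $\bbY$.
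\end{proof}

\section{Partition functions in every genus}

\subsection{Main result}

\begin{theorem}\label{thmMain}
Let $\mcC$ be a unitary modular tensor category and let $\Delta\ge1$ be rational.
\begin{enumerate}
\item Let $(\mcC,c)$ be admissible, with $c>26$ and $c\ge22\Delta+4$.
Then every $\bbX\in\mcM(\rho)$ with gap $\Delta$ is the genus one part of a partition function with gap $\Delta$.
More precisely, for each $g\ge2$, any sections $Z_0,\dots,Z_{g-1}$ which satisfy \eqref{eqFactorization} can be continued to genus $g$.
\item For every sufficiently large admissible $c$ there is a candidate character for $(\mcC,c)$ with gap $\Delta$.
\end{enumerate}
Consequently, for all sufficiently large admissible $c$ there is a partition function for $(\mcC,c)$ with gap $\Delta$ whose genus one part is a candidate character.
\end{theorem}

\begin{proof}
(1) Let $Z_0,\dots,Z_{g-1}$ be given.
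By Lemma \ref{lemCoordinates}(2), we only have to arrange \eqref{eqFactorization} for sewings in which $X_0$ is stable.
These are the sewings along the boundary divisors of $\Mbar_g$.
We first find a solution on each chart $\mathcal S\times\mathbb D^E$ centered at a boundary point.

For a non-empty subset $J\subseteq E$, let $X^J$ be the framed curve obtained from the normalization by sewing only the nodes outside $J$, with non-zero parameters.
By stability, every component of $X^J$ has genus less than $g$, so $Z$ is already defined on $X^J$.
Put
$$
A_J=\sum_{\substack{(n_e)_{e\in J}\\ n_e\le\Delta}}\ \Big(\prod_{e\in J}q_e^{n_e}\,\iota_e\Big)\,Z_{X^J}\Big[\bigotimes_{e\in J}\Omega_{n_e}\Big].
$$
This is a finite sum, and it is a holomorphic section of $\mcE$ on the part of the chart where all $q_e$ are non-zero.

Let $e\notin J$.
The curve $X^J$ is obtained from $X^{J\cup\{e\}}$ by the sewing $e$, and \eqref{eqFactorization} holds for this sewing because the genus is less than $g$.
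This includes the case where a component is a sphere.
Apply to that congruence the Virasoro operators which create the $\Omega_{n}$ at the points belonging to $J$.
By (L1) and (L2) they commute with $\Phi_e^*$ and $\Sigma_e$, and they act on each coefficient of $q_e$ separately.
Since the embeddings $\iota$ commute, we obtain
\begin{equation}\label{eqCompatible}
A_J\equiv A_{J\cup\{e\}}\quad\text{along }q_e=0 .
\end{equation}

Now put
$$
F=\sum_{\emptyset\ne J\subseteq E}(-1)^{|J|+1}A_J ,
$$
and fix $e\in E$.
By \eqref{eqCompatible}, the terms for $J$ and $J\cup\{e\}$ cancel in pairs up to order $>\Delta$ in $q_e$, leaving $F\equiv A_{\{e\}}$.
In other words, $\Phi_e^*F\equiv\Sigma_eZ$ for the coordinates supplied by the chart.
The curves $X^{\{e\}}$, with the two points of $e$ marked, range over an open set of moduli.
By Lemma \ref{lemCoordinates}(1), the congruence therefore holds for every choice of coordinates.
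It is then independent of the chart, and it is preserved if we average $F$ over the automorphism group of the central curve.

We have obtained a solution $F_i$ on a neighborhood $W_i$ of each boundary point of $\Mbar_g$.
On $M_g$ itself we take the zero section.
Two solutions have the same terms of order at most $\Delta$ along the boundary, so their difference has order $>\Delta$.
Proposition \ref{propCousin} gives a global section $Z_g$ such that every $Z_g-F_i$ has order $>\Delta$.
This section satisfies \eqref{eqFactorization}, and (1) follows by induction on $g$.

\medskip
(2) The admissible central charges form three classes modulo $24$, so we may fix one class, and with it $\rho$.
Let $\bbY$ be as in Lemma \ref{lemPositive}.
Let $w$ be the largest difference between the leading exponents of its components, and choose an integer $M>\Delta+w+1$.
Apply Lemma \ref{lemLeading} to $a=0$, with $M+1$ in place of $M$, to obtain $\Psi$ and $\nu$.

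For large $c$ in our class, $l=c/24-\nu$ is an integer greater than $M$.
Both $q^\nu\Psi_0$ and $qj$ have integer coefficients and constant term $1$.
We can therefore choose successively the coefficients of a monic polynomial $P\in\Z[j]$ of degree $l$ so that $\bbX'=P(j)\Psi$ has gap $M$.
The series
$$
D_1=\big(q^{c/24}\bbX'-(\ch U)\be_0\big)\prod_{n\ge1}(1-q^n)
$$
has integer coefficients and only exponents greater than $M$.
By (R), only finitely many of its coefficients are negative.

Next choose the integer $k$ for which the lowest exponent of $q^{c/24}j^k\bbY$ lies in $(\Delta,\Delta+1]$.
For large $c$ we have $k\ge1$.
The series $qj\prod(1-q^n)$ has positive integer coefficients, so
$$
D_2=q^{c/24}j^k\bbY\prod_{n\ge1}(1-q^n)
$$
has non-negative integer coefficients and only exponents greater than $\Delta$.
In each component, its coefficients are strictly positive from the leading exponent on, and that exponent is less than $M$.
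Hence $D_1+mD_2$ has non-negative coefficients for a large integer $m$.
Then $\bbX=\bbX'+mj^k\bbY$ is a candidate character with gap $\Delta$.
\end{proof}

The proof also describes all solutions.
Once $Z_0,\dots,Z_{g-1}$ are chosen, the possible $Z_g$ form an affine space over the finite-dimensional space of sections of $\mcE$ with order $>\Delta$ along the boundary.
No choice is ever obstructed in a later genus.

\begin{question}
For a given UMC and large $c$, can these choices be made so that the coefficients of all the sewing expansions are contractions of tensors on finite-dimensional Hilbert spaces?
\end{question}

For the partition function of a unitary VOA these tensors are the structure constants.
Requiring their existence imposes inequalities and non-linear equations on the $Z_g$, and our method does not address either.

\begin{remark}
The hypothesis $\Delta\ge1$ is used in Proposition \ref{propCousin}, where it makes the coefficient of $\delta$ in $A$ non-positive.
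It excludes currents and modules of weight at most one.
In particular, Theorem \ref{thmMain}(1) does not apply to the unrealized candidates in the tables of \cite{TW}, all of which have non-zero weight one space.
\end{remark}

\subsection{Extremal partition functions}

Let $\mcC$ be the trivial category, let $c\in8\Z$ be positive, and put $k=\lfloor c/24\rfloor$.
There is a unique $\bbX\in\mcM(\rho)$ with gap $k$, the \emph{extremal character} of H\"ohn \cite{Ho}.
For $c=24k$ it is the genus one partition function proposed in \cite{Wi}.

\begin{corollary}\label{corExtremal}
For every $c\in8\Z$ with $c\ge32$, the extremal character extends to a partition function with gap $\lfloor c/24\rfloor$ on surfaces of all genera.
\end{corollary}

\begin{proof}
We have $k\ge1$ and $c>26$, so by Theorem \ref{thmMain}(1) it suffices to check that $c\ge22k+4$.
This is clear for $k=1$.
For $k\ge2$ it follows from $c\ge24k$.
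\end{proof}

For $c\le24$ the extremal characters are realized by lattice VOAs and the moonshine module.
The case $c=48$ lies exactly on the edge of our range: there $A=11\lambda-\delta$, which is nef and big but not ample.

\end{document}
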